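# Polar interfaces are metallic in the reduced Hartree-Fock model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a polar surface or interface of an insulating crystal is metallic in the reduced Hartree-Fock model with Coulomb interaction. Near such a face of a large finite sample, the self-consistent potential converges to that of a unique interface state. A sum rule ties the filling of this state to the jump of the Berry-phase polarization, and forces a Fermi curve when the jump is not an integer. In particular, the gap of a block of unit cells with nonzero formal polarization closes in the thermodynamic limit, although the bulk is an insulator. The main tool is a local, nonperturbative form of the monotonicity of the potential-to-density map.

## 1. Introduction

When a crystal whose unit cell carries a dipole is cut, a charge is left on the exposed face. Uncompensated, this charge would create a field throughout the sample, at an energy cost proportional to its volume. This is known as the polar catastrophe [25, 17]. If the nuclei cannot rearrange, the compensation has to come from the electrons. But an insulating layer only accepts a whole number of electrons per surface cell. A fractional surface charge should therefore produce partially filled bands, and the surface of the insulator should be a metal. The same reasoning applies to interfaces, and is the usual starting point for explaining the electron gas found between LaAlO₃ and SrTiO₃ [18].

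The quantitative form of this argument is due to Vanderbilt and King-Smith [14, 26], who related the charge of an insulating surface to a Berry phase of the bulk. It was developed into a stability criterion in [24, 23], and into a boundary Luttinger theorem in [22]. The closing of the gap is also seen in computations on polar nanorods and clusters [1, 15]. The theoretical arguments take for granted that the electronic state is periodic along the surface, returns to the bulk state away from it, and carries no macroscopic field. For interacting electrons, these are properties of a nonlinear problem in which the surface is a large perturbation.

We prove these properties, and the resulting metallicity, in the reduced Hartree-Fock (rHF) model. This model is well understood for finite systems [21] and perfect crystals [10]. There are also results on local defects in insulators [7, 8], small defects at positive temperature [16], slices in the free Fermi gas [6], homogeneous sheets [11] and junctions of wires [9]. Semi-infinite crystals have been treated in the Thomas-Fermi-von Weizsäcker model [4], which has no bands; see the review [12]. To our knowledge, the metallicity of polar surfaces has not been proved in any self-consistent quantum model.

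Let $\mu\ge0$ be a bounded, compactly supported density of nuclear charge. The neutral ground states of spinless electrons minimize
$$\operatorname{Tr}(-\Delta\gamma)+\frac1{8\pi}\iint\frac{(\rho_\gamma-\mu)(x)(\rho_\gamma-\mu)(x')}{|x-x'|}\,dx\,dx'$$
over operators $0\le\gamma\le1$ with $\operatorname{Tr}\gamma=\int\mu$, where $\rho_\gamma(x)=\gamma(x,x)$. Minimizers exist [21, Appendix], [7, Section 1]. (Neither smoothness of $\mu$ nor integrality of its charge is needed. A minimizer with $\operatorname{Tr}\gamma\le\int\mu$ exists by lower semicontinuity, and strict inequality would give infinitely many occupied bound states.) They satisfy
$$\mathbf 1(H<0)\le\gamma\le\mathbf 1(H\le0),\qquad H=-\Delta+U,\qquad -\Delta U=\rho_\gamma-\mu,\tag{1.1}$$
with $U=(\rho_\gamma-\mu)*\frac1{4\pi|x|}-\varepsilon_F$. We always absorb the Fermi level $\varepsilon_F$ in $U$. For infinite systems, a *solution* is a pair $(U,\gamma)$ satisfying (1.1), with $U$ continuous and bounded below.

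A *crystal* $X$ is a solution $(V_X,P_X)$ with $P_X\neq0$ and bounded nuclear density $\mu_X\ge0$, periodic with respect to a lattice $\mathcal R_X$, such that $0$ lies in a gap $(\varepsilon^v_X,\varepsilon^c_X)$ of $H_X=-\Delta+V_X$. We write $\rho_X$ for the density of $P_X$. The *vacuum* is given by $\mu_X=0$, $V_X=1$, $P_X=0$, with gap $(-\infty,1)$. A *material* is a crystal or the vacuum.

A crystal with $Z$ electrons per cell has exponentially localized Wannier functions $w_{X,1},\dots,w_{X,Z}$ (see Section 2). Choose a bounded, compactly supported motif $m_X\ge0$ with $\mu_X=\sum_{R\in\mathcal R_X}m_X(\cdot-R)$. The formal polarization is
$$p_X=\int_{\mathbb R^3}x\,\Big(m_X-\sum_j|w_{X,j}|^2\Big)dx .$$
Its electronic part is a Berry phase, which modulo $\mathcal R_X$ does not depend on the Wannier functions [14, 26]. We fix these choices once and for all.

We now describe an interface. Write $x=(y,z)\in\mathbb R^2\times\mathbb R$, let $\Lambda$ be a lattice of the plane $z=0$, and let $\mathcal C=(\mathbb R^2/\Lambda)\times\mathbb R$. Let $A$ be a crystal and $B$ a material, whose lattices contain $\Lambda$. Passing to sublattices, we take $\mathcal R_X=\Lambda+\mathbb Zt_X$, where $t_X$ has height $h_X>0$. The nuclear density $\mu_I\ge0$ is any bounded $\Lambda$-periodic function equal to $\mu_A$ for $z<-z_0$ and to $\mu_B$ for $z>z_0$, for some $z_0\ge1$. We can write
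$$\mu_I=\sum_{R\in\mathcal R_A,\,R^z<0}m_A(\cdot-R)+\sum_{R\in\mathcal R_B,\,R^z\ge0}m_B(\cdot-R)+\mu_{\rm ex},$$
with $\mu_{\rm ex}$ supported in a strip, and we set
$$\theta=\int_{\mathcal C}\mu_{\rm ex}+\frac{p_A^z}{h_A}-\frac{p_B^z}{h_B}.\tag{1.2}$$
The terms with $B$ are absent for the vacuum. The interface is *polar* if $\theta\notin\mathbb Z$. Moving atoms near the interface, or adding atoms of integer charge to each cell, does not change this property.

Fix a bounded, Lipschitz, $\Lambda$-periodic function $W$ equal to $V_A$ for $z<-z_0-1$ and to $V_B$ for $z>z_0+1$. An *interface state* is a solution with nuclei $\mu_I$ such that $U$ is $\Lambda$-periodic and
$$\int_{\mathcal C}|\nabla(U-W)|^2<\infty .$$
Its Hamiltonian has Bloch fibers $H_k$, indexed by the two-dimensional Brillouin zone $\mathbb T$. The Fermi set and the set of projected band edges are
$$F=\{k:0\in\sigma(H_k)\},\qquad E=\bigcup_{X=A,B}\{k:\varepsilon_X^v\text{ or }\varepsilon^c_X\text{ belongs to }\sigma(H_{X,k})\}.$$
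For $k\notin F$, let $n(k)$ be the number of occupied states of $H_k$ in excess of the Wannier functions of the two half-crystals. This integer is defined as an index in (2.4).

**Theorem 1.1.** *There is an interface state, and the potentials of any two differ by a constant. Every interface state has the following properties.*

1. *If $F$ has zero area, then $n$ is well defined and locally constant on $\mathbb T\setminus F$, and*
$$\frac1{|\mathbb T|}\int_{\mathbb T}n(k)\,dk=\theta.\tag{1.3}$$
2. *For $k\in F\setminus E$, zero is an isolated eigenvalue of $H_k$ of finite multiplicity.*
3. *If the interface is polar, then $F$ has positive length, and the potential is unique, including its additive constant.*

We next show that this state is the one found in a finite sample. Let $\Omega_1,\dots,\Omega_J$ be disjoint bounded open convex polyhedra, to which we assign crystals $X_1,\dots,X_J$. Let $d_L(x)$ be the distance from $x$ to $\bigcup_jL\partial\Omega_j$. A *sample* is a family of uniformly bounded densities $\mu_L\ge0$, with $L\to\infty$, such that, where $d_L>z_0$, we have $\mu_L=\mu_{X_j}$ in $L\Omega_j$ and $\mu_L=0$ outside the polyhedra. Near the faces, edges and corners, the nuclei are arbitrary.

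The sample *contains the interface* if $\mu_L=\mu_I$ in the ball $\mathbb B(0,8L)$, the lower half of $\mathbb B(0,8)$ lies in a polyhedron filled with $A$, and the upper half lies in one filled with $B$ (or outside all of them if $B$ is the vacuum). Let $(U_L,\gamma_L)$ be any neutral ground state, and $H_L=-\Delta+U_L$. Our main result is the following.

**Theorem 1.2.** *Suppose that the sample contains a polar interface, and let $U$ be the potential of the interface state.*

1. *For all $r,\varepsilon>0$, all but $o(L^2)$ of the points $b\in\Lambda\cap\mathbb B(0,L)$ satisfy*
$$\sup_{|x|\le r}|U_L(x+b)-U(x)|\le\varepsilon .$$
2. *There is $c>0$ such that, for every $\delta\in(0,1]$, there is $T>0$ with*
$$\liminf_{L\to\infty}\frac1{L^2}\operatorname{Tr}\big(\mathbf 1_{D_L}\mathbf 1(|H_L|<\delta)\mathbf 1_{D_L}\big)\ge c\delta,\qquad D_L=\{|y|\le2L,\ |z|\le T\}.$$
*If $E$ has zero length, then $T$ can be taken independent of $\delta$.*
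3. *If $N=\int\mu_L$ is an integer, the min-max values of $H_L$ satisfy $\lambda_{N+1}-\lambda_N\to0$.*

This applies to the clusters used in the thermodynamic limit of [10].

**Corollary 1.3.** *Let $A$ be a crystal whose lattice has basis $a_1,a_2,a_3$, and suppose that $p_A\notin\mathcal R_A$. Then the gap $\lambda_{N+1}-\lambda_N$ of the neutral cluster with nuclei*
$$\sum_{0\le i_1,i_2,i_3<l}m_A(\cdot-i_1a_1-i_2a_2-i_3a_3)$$
*tends to zero as $l\to\infty$.*

The proof meets three difficulties. First, the interface is not a small perturbation and the Fermi level need not lie in a gap, so the potential-to-density map cannot be linearized. We use only its monotonicity. At positive temperature, the sign of its derivative, together with the positivity of $-\Delta$, gives the screening of small defects [16]. Lemma 3.2 is a localized form of this mechanism that needs neither differentiability nor smallness. Its coercive term is a local version of an inequality of [3], used for defects in [7].

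Second, a finite sample has no translation symmetry. We bound the field energy by the area of the faces, and deduce periodicity by comparing the ground state with its own translates. Third, the difference between the interface state and the Wannier reference is only known to be Hilbert-Schmidt. We show that its electrostatic charge is nevertheless the average of an index.

**Remark 1.4 (Occupied area).** Suppose that, for every $k$, the spectrum of $H_k$ in a fixed interval $[-a,a]$ consists of one simple eigenvalue $\lambda(k)\in(-a,a)$, and that $F$ has zero area. Then $n(k)-\mathbf 1(\lambda(k)<0)$ is a constant integer. By (1.3), this band is occupied on a fraction $\theta$ modulo $1$ of the Brillouin zone, as predicted in [26, 22].

**Remark 1.5 (Band edges).** The set $E$ is finite when the band edges are attained at finitely many Bloch momenta, and the vacuum contributes only $k=0$. The condition on $E$ serves only to confine the states at the Fermi level to a layer of fixed width. The Fermi curve and the closing of the gap do not require it.

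**Remark 1.6 (Examples).** Let $V$ be any smooth periodic potential such that $0$ lies in a gap above the first band, and let $\rho>0$ be the density of the occupied bands. For small $s>0$, the potential $s^2V(sx)$ defines a crystal, with positive nuclear density $s^3(\rho+s\Delta V)(sx)$. If we take as motif the restriction of this density to a unit cell, and slide the cell along $t_A$, then $p_A^z/h_A$ takes every value modulo $1$.

**Remark 1.7 (Scope).** Nothing is claimed about the gap when $\theta\in\mathbb Z$, a case which includes the perfect crystal. We do not obtain a rate in Theorem 1.2. Real surfaces can also compensate by changing their composition, which changes $\theta$. With an exchange term, the argument of Lemma 3.2 no longer applies, and a gap might open by breaking the periodicity along the interface.

Section 2 fixes the notation and recalls the results we use. Section 3 contains three local estimates. We study interface states in Section 4 and finite samples in Section 5, where the existence part of Theorem 1.1 is also proved.

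## 2. Notations

The constants $C,c>0$ may change from line to line. Cutoff functions are real, and "length" means one-dimensional Hausdorff measure. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $\|\cdot\|$ for the $L^2$ or operator norm. For a projector $P$ we set $P^\perp=1-P$.

A *state* is an operator $0\le\Gamma\le1$ such that $\chi\Gamma\chi$ has finite trace and finite kinetic energy for all $\chi\in C_c^\infty(\mathbb R^3)$. Its local energy in a potential $U$ is
$$\mathcal E_U(\Gamma,\chi)=\operatorname{Tr}(-\Delta\,\chi\Gamma\chi)+\int U\chi^2\rho_\Gamma .$$

A *Fermi pair* $(U,\gamma)$ satisfies the first two relations of (1.1), with $U$ continuous and bounded below. The operator $H$ is then essentially self-adjoint on $C_c^\infty$ [20, Theorem X.28]. We have $H\gamma=-H_-$, where $H_\pm\ge0$ are the positive and negative parts of $H$. By the Feynman-Kac formula,
$$e^{-H}(x,x)\le(4\pi)^{-3/2}e^{-\inf U}.\tag{2.1}$$
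Hence $\gamma$ and $H_-$ have bounded densities. In particular, $U\in W^{2,p}_{\rm loc}$ for all $p<\infty$ wherever the Poisson equation holds.

We identify $\mathcal C$ with the product of a cell of $\Lambda$ and $\mathbb R$. Every $\Lambda$-periodic function $u$ with $\nabla u\in L^2(\mathcal C)$ satisfies
$$\int_{\mathcal C\cap\{|z|\le T\}}u^2=o(T^2).\tag{2.2}$$
Indeed, its horizontal mean has a square-integrable derivative and so is $o(|z|^{1/2})$. The rest is controlled by the Poincaré inequality on each section.

An operator $G$ commuting with the translations of $\Lambda$ has fibers $G_k$ acting on $L^2(\mathcal C)$. We set
$$\|G\|_{\rm per}^2=\|G\mathbf 1_{\mathcal C}\|_2^2=\frac1{|\mathbb T|}\int_{\mathbb T}\|G_k\|_2^2\,dk,$$
a norm which is invariant under adjoints. The fibers of a periodic $H$ are $H_k=(-i\nabla_y+k)^2-\partial_z^2+U$. Since $U$ is bounded below, their domain does not depend on $k$, and for $k,k'$ in a bounded set
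$$\|(H_k-H_{k'})\psi\|\le C|k-k'|\,(\|H_k\psi\|+\|\psi\|).\tag{2.3}$$
Thus $F$ is closed, $\sigma(H_k)\subset\sigma(H)$ for all $k$, and $\mathbf 1(H_k<0)$ is norm continuous outside $F$.

We use the following theorem [5, 19]. For a real, bounded, periodic potential in dimension three, the spectral subspace below a gap has an orthonormal basis made of the lattice translates of finitely many functions $w_j$, with $e^{\alpha|x|}w_j\in L^2$ for some $\alpha>0$.

Let $\Pi_A$ be the projector on the span of the $w_{A,j}(\cdot-R)$ with $R^z<0$. Let $\Pi_B$ be the projector on the span of the $w_{B,j}(\cdot-R)$ with $R^z\ge0$, or zero for the vacuum. Their blocks between unit cubes decay exponentially with the distance, so their fibers are norm continuous in $k$.

If $P,P'$ are orthogonal projectors with compact difference, their index [2] is the Fredholm index of $P':\operatorname{Ran}P\to\operatorname{Ran}P'$. It is constant along norm continuous families of such pairs. When $P-P'$ is Hilbert-Schmidt,
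$$\operatorname{ind}(P,P')=\|PP'^\perp\|_2^2-\|P^\perp P'\|_2^2 .$$

The ranges of $\Pi_A$ and $\Pi_B$ need not be orthogonal, so we place them in two copies of $L^2$. Let $\mathbf 1_\pm$ be the indicator of $\{\pm z>0\}$, and let $\iota\psi=(\mathbf 1_-\psi,\mathbf 1_+\psi)$, an isometry from $L^2$ to $L^2\oplus L^2$. We define
$$\Pi=\Pi_A\oplus\Pi_B,\qquad n(k)=\operatorname{ind}\big(\iota\,\mathbf 1(H_k<0)\,\iota^*,\ \Pi_k\big).\tag{2.4}$$

## 3. General estimates

### 3.1. Local minimality

A Fermi pair minimizes the local energy, up to a localization error.

**Lemma 3.1.** *Let $(U,\gamma)$ be a Fermi pair, $g=\operatorname{dist}(0,\sigma(H))\ge0$ and $\chi\in C_c^\infty$. Then $\gamma$ is a state, and*
$$\mathcal E_U(\gamma,\chi)=\operatorname{Tr}(\chi H\gamma\chi)+\int|\nabla\chi|^2\rho_\gamma .\tag{3.1}$$
*For every state $\Gamma$,*
$$\mathcal E_U(\Gamma,\chi)-\mathcal E_U(\gamma,\chi)\ge-\int|\nabla\chi|^2\rho_\gamma+g\,\|\Gamma\chi-\chi\gamma\|_2^2 .\tag{3.2}$$

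*Proof.* For $u$ in the domain of $H$, the IMS formula reads
$$\langle\chi u,H\chi u\rangle=\operatorname{Re}\langle\chi u,\chi Hu\rangle+\int|\nabla\chi|^2|u|^2 .$$
Take $u=\gamma^{1/2}e_i$, with $(e_i)$ an orthonormal basis, and sum over $i$. The sums converge by (2.1), and we obtain (3.1).

Since $H\gamma=-H_-$, it follows that
$$\mathcal E_U(\Gamma,\chi)-\mathcal E_U(\gamma,\chi)+\int|\nabla\chi|^2\rho_\gamma=\operatorname{Tr}\big(H_+^{1/2}\chi\Gamma\chi H_+^{1/2}\big)+\operatorname{Tr}\big(H_-^{1/2}\chi(1-\Gamma)\chi H_-^{1/2}\big).$$
Both terms are nonnegative, which settles the case $g=0$. If $g>0$, then $\gamma$ is a projector, $H_+\ge g\gamma^\perp$ and $H_-\ge g\gamma$. Using $\Gamma\ge\Gamma^2$ and $1-\Gamma\ge(1-\Gamma)^2$, the right side is at least
$$g\big(\|\Gamma\chi\gamma^\perp\|_2^2+\|(1-\Gamma)\chi\gamma\|_2^2\big)=g\|\Gamma\chi-\chi\gamma\|_2^2 .\qquad\square$$

### 3.2. Comparison of two solutions

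**Lemma 3.2.** *Let $(U,\gamma)$ and $(U',\gamma')$ be Fermi pairs that solve the Poisson equation with the same nuclei near the support of $\chi\in C_c^\infty$. Let $u=U-U'$ and $g'=\operatorname{dist}(0,\sigma(H'))$. Then*
$$\int|\nabla(\chi u)|^2+g'\|\gamma\chi-\chi\gamma'\|_2^2\le\int|\nabla\chi|^2\big(u^2+\rho_\gamma+\rho_{\gamma'}\big).$$

*Proof.* Apply (3.2) to $(U,\gamma)$ with $\Gamma=\gamma'$, and to $(U',\gamma')$ with $\Gamma=\gamma$. The kinetic energies cancel in the sum, leaving
$$\int\chi^2u\,(\rho_\gamma-\rho_{\gamma'})+g'\|\gamma\chi-\chi\gamma'\|_2^2\le\int|\nabla\chi|^2(\rho_\gamma+\rho_{\gamma'}).$$
Since $\rho_\gamma-\rho_{\gamma'}=-\Delta u$ near the support of $\chi$, the first term equals $\int|\nabla(\chi u)|^2-\int|\nabla\chi|^2u^2$. $\square$

### 3.3. Position of the Fermi level

Where the field is small, the Fermi level cannot move far into a band.

**Lemma 3.3.** *Let $X$ be a material and $\varepsilon>0$. For every large enough $\ell$, there is $\eta>0$ with the following property. Let $(U,\gamma)$ be a Fermi pair with $-\Delta U=\rho_\gamma-\mu_X$ in a cube $Q$ of side $\ell$. Let $\varphi=U-V_X$, and let $\bar\varphi$ be its mean on $Q$. If $e=\int_Q|\nabla\varphi|^2\le\eta$, then*
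$$\varepsilon_X^v-\varepsilon\le-\bar\varphi\le\varepsilon_X^c+\varepsilon .$$

*Proof.* Let $\chi\in C_c^\infty(Q)$ be the rescaling of a fixed cutoff, equal to $1$ on the concentric cube of side $\ell/2$. Take $\lambda=\varepsilon^c_X+\varepsilon/2$ or, for a crystal, $\lambda=\varepsilon_X^v-\varepsilon/2$. Set
$$\Gamma=\mathbf 1(H_X<\lambda),\qquad\nu=\int\chi^2(\rho_\Gamma-\rho_X).$$
The function $\rho_\Gamma-\rho_X$ is periodic and not identically zero. It is nonnegative in the first case and nonpositive in the second. Hence $|\nu|\ge c\ell^3$ for large $\ell$. In both cases, $H_X(\Gamma-P_X)\le\lambda(\Gamma-P_X)$.

Apply (3.2) to $(U,\gamma)$ with competitor $\Gamma$, and to $(V_X,P_X)$ with competitor $\gamma$. Adding gives
$$\mathcal E_{V_X}(\Gamma,\chi)-\mathcal E_{V_X}(P_X,\chi)+\int\chi^2\varphi\,(\rho_\Gamma-\rho_\gamma)\ge-\int|\nabla\chi|^2(\rho_\gamma+\rho_X).$$
We evaluate the first two terms by (3.1), applied to the pairs $(V_X-\lambda,\Gamma)$ and $(V_X,P_X)$. This yields
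$$\lambda\nu+\int\chi^2\varphi\,(\rho_\Gamma-\rho_\gamma)\ge-\int|\nabla\chi|^2(\rho_\gamma+\rho_\Gamma).$$
Now substitute $\rho_\gamma=\rho_X-\Delta\varphi$, integrate by parts, and use the Poincaré inequality for $\varphi-\bar\varphi$. For $e\le1$ we get
$$(\lambda+\bar\varphi)\,\nu\ge-C\ell-C_\ell(1+|\bar\varphi|)\sqrt e .$$
Divide by $|\nu|$ and use $|\bar\varphi|\le|\lambda|+|\lambda+\bar\varphi|$. For $\ell$ large and then $e$ small, we find $\lambda+\bar\varphi\ge-\varepsilon/2$ in the first case, and $\lambda+\bar\varphi\le\varepsilon/2$ in the second. $\square$

## 4. The interface problem

In this section $(U,\gamma)$ is an interface state, $\rho=\rho_\gamma$ and $\varphi=U-W$. We write $X=A$ below the interface and $X=B$ above it.

### 4.1. Behavior away from the interface

**Lemma 4.1.** *As $|z|\to\infty$, the distance from $-\varphi(y,z)$ to the closed gap of $X$ tends to zero, uniformly in $y$. If $k\notin E$, then $0\notin\sigma_{\rm ess}(H_k)$.*

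*Proof.* On a cube of fixed size whose height tends to $\pm\infty$, the norm $\|\nabla\varphi\|$ tends to zero, while $\Delta\varphi=\rho_X-\rho$ stays bounded. By interior elliptic estimates, $\varphi$ minus its mean is bounded in $C^1$ on smaller cubes. It tends to zero in $L^2$, and therefore uniformly. The oscillation of $\varphi$ on strips of any fixed width thus tends to zero, and the first claim follows from Lemma 3.3.

Let $k\notin E$. The spectrum of $H_{X,k}$ is at a distance at least $3d>0$ from the closed gap of $X$. On a strip of width $\ell$ far enough from the interface, $-\varphi$ is within $d$ of a constant in this closed gap. Hence $\|H_k\psi\|\ge2d\|\psi\|$ for $\psi$ supported in such a strip.

Take a partition of unity $\sum_i\chi_i(z)^2=1$ subordinate to strips of width $\ell\ge1$. For any $\psi$ in the domain of $H_k$ supported far enough from the interface,
$$4d^2\|\psi\|^2\le\sum_i\|H_k\chi_i\psi\|^2\le C\|H_k\psi\|^2+C\ell^{-2}\|\psi\|^2 .$$
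Here we bounded $\partial_z\psi$ using the lower bound on $U$. Choosing $\ell$ large gives $\|H_k\psi\|\ge c\|\psi\|$. Since $H_k$ is locally compact, it has no singular Weyl sequence at zero. $\square$

### 4.2. The sum rule

Suppose that $F$ has zero area. Then $\ker H=\{0\}$, so $\gamma=\mathbf 1(H<0)$ is a periodic projector. We set $\tilde\gamma=\iota\gamma\iota^*$, which is also a projector, and $Q=\tilde\gamma-\Pi$.

**Lemma 4.2.** *If $F$ has zero area, then $\|Q\|_{\rm per}<\infty$.*

*Proof.* **Step 1: comparison with the bulk.** Let $\chi\in C_c^\infty$ be supported in $\{z<-z_0-1\}$. We apply Lemma 3.2 with $(U',\gamma')=(V_A,P_A)$, once to $(U,\gamma)$ and once to $(V_A,P_A)$ itself. The densities are bounded and $g'>0$, so
$$\|(\gamma-P_A)\chi\|_2^2\le2\|\gamma\chi-\chi P_A\|_2^2+2\|P_A\chi-\chi P_A\|_2^2\le C\int|\nabla\chi|^2(1+\varphi^2).$$
The left side is $\int\chi^2q$, where $q$ is the density of $(\gamma-P_A)^2$. This density is periodic and bounded by $2(\rho+\rho_A)$. Take $\chi=\chi_1(y/S)\chi_2(z)$, divide by $S^2$ and let $S\to\infty$. We obtain
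$$\int_{\mathcal C}\chi_2^2\,q\le C\int_{\mathcal C}|\chi_2'|^2(1+\varphi^2).$$
Choose $\chi_2=1$ on $[-T,-z_0-2]$, vanishing below $-2T$, with $|\chi_2'|\le C/T$ on $[-2T,-T]$. By (2.2), the right side stays bounded as $T\to\infty$. Thus $\|(\gamma-P_A)\mathbf 1_-\|_{\rm per}<\infty$. In the same way, $\|(\gamma-P_B)\mathbf 1_+\|_{\rm per}<\infty$.

**Step 2: comparison with the Wannier reference.** Both $\Pi_A$ and $P_A-\Pi_A$ are projectors. By the decay of the Wannier functions, their densities are integrable on $\mathcal C\cap\{z>0\}$ and on $\mathcal C\cap\{z<0\}$ respectively. Hence $\Pi_A\mathbf 1_+$ and $(P_A-\Pi_A)\mathbf 1_-$ have finite norm, and so does
$$G=\gamma\mathbf 1_--\Pi_A=(\gamma-P_A)\mathbf 1_-+(P_A-\Pi_A)\mathbf 1_--\Pi_A\mathbf 1_+ .$$
The first column of $Q$ has entries $\mathbf 1_-G-\mathbf 1_+\Pi_A$ and $\mathbf 1_+G+\mathbf 1_+\Pi_A$, which therefore have finite norm. The second column is treated in the same way. $\square$

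**Lemma 4.3.** *If $F$ has zero area, then $n$ is well defined and locally constant on $\mathbb T\setminus F$, is integrable, and satisfies (1.3).*

*Proof.* By Lemma 4.2, $Q_k$ is Hilbert-Schmidt for almost every $k$. It is norm continuous outside $F$, and so it is compact for every $k\notin F$. Therefore $n$ is well defined and locally constant there. Almost everywhere,
$$n(k)=\|\tilde\gamma_k\Pi_k^\perp\|_2^2-\|\tilde\gamma_k^\perp\Pi_k\|_2^2 .$$
Since $\tilde\gamma\Pi^\perp=Q\Pi^\perp$ and $\tilde\gamma^\perp\Pi=-Q\Pi$, both terms are integrable in $k$.

Fix $\xi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near zero, and set $\xi_T(z)=\xi(z/T)$ and $f_T=\xi_T^2$. Let $\rho_\Pi$ be the sum of the densities of $\Pi_A$ and $\Pi_B$. We compare the three charges $\rho$, $\rho_\Pi$ and $\mu_I$ in the window $f_T$.

**Step 1: $\int_{\mathcal C}f_T(\rho-\rho_\Pi)$ tends to the mean of $n$.** This integral is the mean over $k$ of $\operatorname{Tr}(\xi_TQ_k\xi_T)$. We decompose
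$$Q=\Pi^\perp\tilde\gamma\Pi^\perp-\Pi\tilde\gamma^\perp\Pi+\Pi^\perp Q\Pi+\Pi Q\Pi^\perp .$$
The first two terms contribute $\|\tilde\gamma\Pi^\perp\xi_T\|_{\rm per}^2-\|\tilde\gamma^\perp\Pi\xi_T\|_{\rm per}^2$. By dominated convergence, this tends to the mean of $n$.

Both $\Pi^\perp Q$ and $\Pi\xi_T$ have Hilbert-Schmidt fibers. By cyclicity of the trace, the last two terms contribute at most $2\|Q\|_{\rm per}\|\Pi^\perp f_T\Pi\|_{\rm per}$. We compute the last norm in the Wannier basis. Since $\Pi^\perp$ annihilates each basis function, we may subtract a constant from $f_T$ in each term:
$$\|\Pi^\perp f_T\Pi\|_{\rm per}^2\le\sum_{X,j}\sum_{i\in\mathbb Z}\big\|\big(f_T-f_T(ih_X)\big)\,w_{X,j}(\cdot-it_X)\big\|^2\le\frac CT .$$
Indeed, each term is $O(T^{-2})$, and is exponentially small in $|i|$ when $|i|\ge CT$.

**Step 2: $\int_{\mathcal C}f_T(\rho-\mu_I)\to0$.** By the Poisson equation, this integral equals
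$$\int_{\mathcal C}f_T'\,\partial_z\varphi-\int_{\mathcal C}f_T''\,W=O(T^{-1/2})+O(T^{-1}).$$

**Step 3: $\int_{\mathcal C}f_T(\mu_I-\rho_\Pi)\to\theta$.** The function $\sigma_A=m_A-\sum_j|w_{A,j}|^2$ has integral zero, first moment $p_A$, and finite moments of all orders. By Taylor's formula, the cells of $A$ contribute
$$\sum_{i<0}\int_{\mathbb R^3}f_T(z+ih_A)\,\sigma_A(x)\,dx=p_A^z\sum_{i<0}f_T'(ih_A)+O(T^{-1}).$$
The Riemann sum on the right converges to $1/h_A$. Likewise, the cells of $B$ contribute $-p_B^z/h_B$ in the limit, and the remaining term is $\int_{\mathcal C}\mu_{\rm ex}$.

The three limits together give (1.3). $\square$

*Proof of Theorem 1.1, except for existence.* Parts 1 and 2 follow from Lemmas 4.3 and 4.1.

Suppose that $\theta\notin\mathbb Z$. If $F$ has positive area, it has positive length. Otherwise, (1.3) shows that the integer-valued function $n$ is not constant. Lifting to $\mathbb R^2$, take two small discs of equal radius, disjoint from $F$, on which $n$ has different values. Every segment joining the discs meets $F$. The projection of $F$ along the line of their centers therefore contains an interval, and $F$ has positive length.

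Now let $\theta$ be arbitrary, let $(U',\gamma')$ be another interface state, and set $u=U-U'$. Apply Lemma 3.2 with a cutoff at scale $T$, equal to $1$ on $\mathbb B(0,T)$. By periodicity and (2.2),
$$cT^2\int_{\mathcal C\cap\{|z|\le T/2\}}|\nabla u|^2\le o(T^2)+CT .$$
Hence $u$ is constant, and $\rho_{\gamma'}=\rho_\gamma$.

Finally, suppose that $U'=U+a$ with $a>0$. Then
$$\gamma'\le\mathbf 1(H\le-a)\le\mathbf 1(H<0)\le\gamma .$$
The densities agree, so all these operators are equal, and $H$ has no spectrum in $(-a,0)$. It follows that $(U+a/2,\gamma)$ is an interface state with empty Fermi set. This is impossible when $\theta\notin\mathbb Z$. $\square$

### 4.3. Density of states

**Lemma 4.4.** *Let the interface be polar, and let $\mathcal C_T=\mathcal C\cap\{|z|\le T\}$. There is $c>0$ such that, for every $\delta\in(0,1]$, there is $T$ with*
$$\operatorname{Tr}\big(\mathbf 1_{\mathcal C_T}\mathbf 1(|H|<\delta)\mathbf 1_{\mathcal C_T}\big)\ge c\delta .$$
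*If $E$ has zero length, then $T$ can be taken independent of $\delta$.*

*Proof.* The left side is the mean over $k$ of $\tau_T(k)=\|\mathbf 1_{\mathcal C_T}\mathbf 1(|H_k|<\delta)\|_2^2$.

The $s$-neighborhood of a set of positive length has area at least $cs$ for small $s$. Indeed, the set has positive one-dimensional Hausdorff content, so a maximal $s$-separated subset has at least $c/s$ points.

Let $k_0\in F$, and let $\psi$ be normalized with $\|H_{k_0}\psi\|\le\delta/8$. By (2.3), there is $c_1>0$ such that $\|H_k\psi\|\le\delta/4$ whenever $|k-k_0|\le c_1\delta$. For these $k$,
$$\|\mathbf 1(|H_k|\ge\delta)\psi\|\le\tfrac14 .\tag{4.1}$$
In particular, $\mathbf 1(|H_k|<\delta)$ is nonzero, and $\lim_{T\to\infty}\tau_T(k)\ge1$. This holds on the $c_1\delta$-neighborhood of $F$, so the first claim follows by monotone convergence.

If $E$ has zero length, then $F\setminus E$ has positive length. For $T\in\mathbb N$, let $F_T$ be the set of $k_0$ for which there is a normalized $\psi\in\ker H_{k_0}$ with $\|\mathbf 1_{\mathcal C_T}\psi\|\ge3/4$. These sets cover $F\setminus E$ by Lemma 4.1, so one of them has positive length. On its $c_1\delta$-neighborhood, (4.1) gives $\|\mathbf 1_{\mathcal C_T}\mathbf 1(|H_k|<\delta)\psi\|\ge1/2$, and hence $\tau_T(k)\ge1/4$. $\square$

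## 5. The finite sample

### 5.1. Screening of the polarization

We abbreviate $V_{X_j},P_{X_j},\rho_{X_j}$ to $V_j,P_j,\rho_j$. Let $\zeta_j\in C_c^\infty(L\Omega_j)$ be equal to $1$ at the points of $L\Omega_j$ where $d_L\ge z_0+1$, with derivatives bounded uniformly in $L$. Set
$$W_L=1+\sum_j\zeta_j(V_j-1).$$
The functions $W_L$, $\nabla W_L$ and $\Delta W_L$ are uniformly bounded. A macroscopic field would contribute a term of order $L^3$ to the integral in the next lemma, which therefore excludes it.

**Lemma 5.1.** *For every sample and all large $L$, we have $\int_{\mathbb R^3}|\nabla(U_L-W_L)|^2\le CL^2$.*

*Proof.* Write $\varphi=U_L-W_L$ and $\rho=\rho_{\gamma_L}$. The trial state consists of the bulk states with a thick boundary layer removed, together with extra electrons that neutralize this layer locally.

**Step 1: the charge to be compensated.** Let $M>4(z_0+1)$ be a large constant, and $S_L=\{d_L\le M+1\}$. Choose a smooth partition $\chi_0^2+\sum_{j\ge1}\chi_j^2=1$, with uniformly bounded derivatives, in which $\chi_j$ is supported in $L\Omega_j\cap\{d_L\ge M\}$ and equals $1$ on $L\Omega_j\setminus S_L$. Set
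$$s=\mu_L-\Delta W_L-\sum_{j\ge1}\chi_j^2\rho_j .$$
Where $d_L>z_0+1$, this function equals $(1-\chi_j^2)\rho_j\ge0$ in $L\Omega_j$ and vanishes outside the polyhedra. It is thus supported in $S_L$. Elsewhere it is bounded independently of $M$ and $L$.

Let $(x_i)$ be a maximal $M/2$-separated family among the points of $\bigcup_jL\Omega_j$ with $d_L=M/2$. For large $L$, every point of $S_L$ is within $\kappa M$ of some $x_i$, where $\kappa$ depends only on the polyhedra. To see this, move from a nearest boundary point towards the center of a ball inscribed in the corresponding polyhedron. By convexity, the depth grows at least linearly along the way.

Let $K_i$ be the Voronoi cell of $x_i$ in $S_L$. Then $\mathbb B(x_i,M/4)\subset K_i\subset\mathbb B(x_i,\kappa M)$. On the smaller ball, $s$ equals the density of a crystal. The part of the larger ball where $d_L\le z_0+1$ has volume at most $CM^2$. Therefore
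$$q_i=\int_{K_i}s\ge cM^3-CM^2>0$$
for $M$ large. We fix such an $M$. The $q_i$ are then uniformly bounded, and there are at most $CL^2$ of them.

**Step 2: the trial state.** Fix an integer $l\ge q_i$ for all $i$ and $L$, and $l$ orthonormal functions in $C_c^\infty(\mathbb B(0,M/4))$. Let $\Gamma_i$ be $q_i/l$ times the projector on their translates by $x_i$. Set
$$\Gamma=\sum_{j\ge1}\chi_jP_j\chi_j+\sum_i\Gamma_i .$$
The terms have disjoint supports, so $0\le\Gamma\le1$. The residual charge is
$$r=\rho_\Gamma-\mu_L+\Delta W_L=\sum_i\big(\rho_{\Gamma_i}-s\mathbf 1_{K_i}\big).$$
Each term is bounded, has integral zero, and is supported in $\mathbb B(x_i,\kappa M)$. These balls have bounded overlap. The Poincaré and Cauchy-Schwarz inequalities give
$$\Big|\int\varphi\,r\Big|\le C\sum_i\|\nabla\varphi\|_{L^2(\mathbb B(x_i,\kappa M))}\le CL\|\nabla\varphi\| .\tag{5.1}$$

**Step 3: comparison of the energies.** By (1.1), $\mathcal E_{U_L}(\Gamma,1)\ge-\operatorname{Tr}(H_L)_-=\mathcal E_{U_L}(\gamma_L,1)$. Moreover, $\rho_\Gamma-\rho=r+\Delta\varphi$. Up to a constant, $\varphi$ is the Newtonian potential of $-\Delta\varphi\in L^1\cap L^3$, which has integral zero by neutrality. Hence $\int\varphi\Delta\varphi=-\|\nabla\varphi\|^2$, and
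$$\|\nabla\varphi\|^2\le\mathcal E_{W_L}(\Gamma,1)-\mathcal E_{W_L}(\gamma_L,1)+\int\varphi\,r .\tag{5.2}$$
By construction, $\mathcal E_{W_L}(\Gamma,1)\le\sum_{j\ge1}\mathcal E_{V_j}(P_j,\chi_j)+CL^2$.

For the second term, we use the IMS formula with the partition $(\chi_j)$. The gradients are supported in $S_L$, and $W_L=1$ on the part of $\operatorname{supp}\chi_0$ outside $S_L$. Using (3.2) for each pair $(V_j,P_j)$, we get
$$\mathcal E_{W_L}(\gamma_L,1)\ge\sum_{j\ge1}\mathcal E_{V_j}(\gamma_L,\chi_j)-C\int_{S_L}\rho\ \ge\ \sum_{j\ge1}\mathcal E_{V_j}(P_j,\chi_j)-CL^2-C\int_{S_L}\rho .$$
Finally, we test $\rho=\mu_L-\Delta W_L-\Delta\varphi$ against a nonnegative cutoff equal to $1$ on $S_L$ and supported in its unit neighborhood. This gives $\int_{S_L}\rho\le CL^2+CL\|\nabla\varphi\|$. With (5.1) and (5.2), we conclude that
$$\|\nabla\varphi\|^2\le CL^2+CL\|\nabla\varphi\| .\qquad\square$$

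### 5.2. Local limits along the interface

Suppose now that the sample contains the interface, which need not be polar. Set $\varphi_L=U_L-W$ and $\Lambda_L=\Lambda\cap\mathbb B(0,L)$. In $\mathbb B(0,4L)$, the functions $W_L$ and $W$ differ only where $|z|\le z_0+1$. Lemma 5.1 therefore gives
$$\int_{\mathbb B(0,4L)}|\nabla\varphi_L|^2\le CL^2 .\tag{5.3}$$

**Lemma 5.2.** *Let $\Lambda'_L\subset\Lambda_L$ have at least $cL^2$ elements, along some sequence $L\to\infty$. Then there are $b_L\in\Lambda_L'$ and an interface state $(U,\gamma)$ such that, along a subsequence, $U_L(\cdot+b_L)\to U$ locally uniformly. The corresponding Hamiltonians converge in the strong resolvent sense.*

*Proof.* **Step 1: approximate periodicity.** Let $a_1,a_2$ be a basis of $\Lambda$, and set
$$u_i=U_L(\cdot+a_i)-U_L=\varphi_L(\cdot+a_i)-\varphi_L .$$
By (5.3), $\int_{\mathbb B(0,3L)}u_i^2\le CL^2$. The ground state and its translate have the same nuclei in $\mathbb B(0,4L)$, and each has at most $CL^3$ electrons. Take $\chi$ supported in $\mathbb B(0,3L)$ and equal to $1$ on $\mathbb B(0,2L)$, with $|\nabla\chi|\le C/L$. Lemma 3.2 gives $\|\nabla(\chi u_i)\|^2\le CL$. Hence, for every $z$,
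$$\int_{\mathbb R^2}|\chi u_i|^2(y,z)\,dy\le2\|\chi u_i\|\,\|\partial_z(\chi u_i)\|\le CL^{3/2}.\tag{5.4}$$

**Step 2: choice of the base point.** For $b\in\Lambda_L$, set
$$I_L(b)=\int_{\mathbb B(0,2L)}\Big(e^{-|y-b|}\,|\nabla\varphi_L|^2+L^{1/2}e^{-|x-b|}\,(u_1^2+u_2^2)\Big)dx .$$
Since $\sum_{b\in\Lambda}e^{-|x-b|}\le Ce^{-|z|/2}$, the bounds (5.3) and (5.4) give $\sum_bI_L(b)\le CL^2$. We can thus pick $b_L\in\Lambda'_L$ with $I_L(b_L)\le C$.

We translate by $b_L$ without changing notation. This leaves $\mu_I$ and $W$ unchanged. Then $u_i\to0$ in $L^2_{\rm loc}$, and for every $\ell$,
$$\int_{\mathbb B(0,L)\cap\{|y|\le\ell\}}|\nabla\varphi_L|^2\le Ce^\ell .\tag{5.5}$$

**Step 3: compactness.** Fix $\ell$ and $\eta$ from Lemma 3.3, with $\varepsilon=1$, valid for both $A$ and $B$. Stack disjoint cubes of side $\ell$ along the $z$-axis, below $-z_0-1$. By (5.5), among a fixed number of them there is one on which $\int|\nabla\varphi_L|^2\le\eta$. Since $A$ is a crystal, the lemma bounds the mean of $\varphi_L$ on this cube from both sides. It follows that $U_L$ is bounded in $H^1_{\rm loc}$.

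For $\chi\in C_c^\infty$, (3.1) and $H_L\gamma_L\le0$ give
$$\operatorname{Tr}(-\Delta\,\chi\gamma_L\chi)\le\int\big(|\nabla\chi|^2-\chi^2U_L\big)\rho_{\gamma_L}.$$
Substituting $\rho_{\gamma_L}=\mu_I-\Delta U_L$ and integrating by parts shows that the right side is bounded, as is $\int\chi^2\rho_{\gamma_L}$. The Hoffmann-Ostenhof inequality $\|\nabla\sqrt{\rho_\Gamma}\|^2\le\operatorname{Tr}(-\Delta\Gamma)$ [13] and the Sobolev inequality then bound $\rho_{\gamma_L}$ in $L^3_{\rm loc}$. Hence $U_L$ is bounded in $W^{2,3}_{\rm loc}$.

Along a subsequence, $U_L\to U$ locally uniformly and in $H^1_{\rm loc}$, and $\gamma_L\to\gamma$ in the weak operator topology. The operators $(1-\Delta)^{1/2}\chi\gamma_L\chi(1-\Delta)^{1/2}$ are bounded in trace norm, so they converge against compact operators. Testing against $(1-\Delta)^{-1/2}f(1-\Delta)^{-1/2}$ with $f\in C_c^\infty$ shows that $\rho_{\gamma_L}\to\rho_\gamma$ as distributions. Thus $-\Delta U=\rho_\gamma-\mu_I$. By Step 2, $U$ is $\Lambda$-periodic and $\nabla(U-W)\in L^2(\mathcal C)$.

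**Step 4: the limit is a Fermi pair.** On every cube of side $\ell$ far enough from the interface, $\int|\nabla(U-W)|^2<\eta$. The same holds for $\varphi_L$ when $L$ is large, by strong convergence. Lemma 3.3 then bounds the means of $U$ on these cubes from below, uniformly. Since $\nabla U$ is uniformly locally square integrable, the means of $U$ on all unit balls are bounded below. As $-\Delta U\ge-\|\mu_I\|_\infty$, the mean value inequality shows that $U$ itself is bounded below.

Hence $C_c^\infty$ is a core for $H=-\Delta+U$. On this core $H_L\psi\to H\psi$, which implies strong resolvent convergence [20, Theorem VIII.25]. For $f\in C_c((0,\infty))$, we have
$$\gamma_Lf(H_L)=0,\qquad(1-\gamma_L)f(-H_L)=0 .$$
Since $f(\pm H_L)$ converges strongly, these identities pass to the limit. They give $\mathbf 1(H<0)\le\gamma\le\mathbf 1(H\le0)$. $\square$

We can now complete the proofs of the results stated in the introduction.

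*End of the proof of Theorem 1.1.* Let $\mu_L$ be the restriction of $\mu_I$ to $(-8L,8L)^3$. This is a sample containing the interface. Its polyhedra are the two halves of $(-8,8)^3$, or only the lower half if $B$ is the vacuum. Lemma 5.2, with $\Lambda_L'=\Lambda_L$, provides an interface state. $\square$

*Proof of Theorem 1.2.* Since the interface is polar, every limit given by Lemma 5.2 has the same potential $U$. If part 1 failed, we could apply that lemma to the set of exceptional points and reach a contradiction.

For part 2, take a continuous $f$ with $\mathbf 1(|t|<\delta/2)\le f(t)\le\mathbf 1(|t|<\delta)$. By Lemma 4.4, we can choose $T$ such that
$$\tau=\operatorname{Tr}\big(\mathbf 1_{\mathcal C_T}f(H)\mathbf 1_{\mathcal C_T}\big)\ge c\delta,$$
and $T$ is independent of $\delta$ if $E$ has zero length. The number $\tau$ is finite by (2.1). For $b\in\Lambda_L$, set
$$\tau_L(b)=\operatorname{Tr}\big(\mathbf 1_{\mathcal C_T+b}\,f(H_L)\,\mathbf 1_{\mathcal C_T+b}\big).$$
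Along a sequence given by Lemma 5.2, strong convergence and Fatou's lemma yield $\liminf\tau_L(b_L)\ge\tau$. It follows that $\tau_L(b)\ge\tau/2$ for all but $o(L^2)$ points of $\Lambda_L$. The sets $\mathcal C_T+b$ are disjoint and contained in $D_L$ for large $L$, so summing over $b$ proves part 2.

For part 3, we may assume that $\lambda_N<\lambda_{N+1}$. Then $\gamma_L$ is the projector on the first $N$ eigenfunctions. Equation (1.1) remains valid after adding to $U_L$ the constant that puts zero at the midpoint of this gap. Part 2 applies to this choice of Fermi level and gives
$$\lambda_{N+1}-\lambda_N=2\operatorname{dist}(0,\sigma(H_L))\to0 .\qquad\square$$

*Proof of Corollary 1.3.* One of the coordinates of $p_A$ in the basis $a_1,a_2,a_3$ is not an integer, say the third. Choose axes so that $a_1,a_2$ are horizontal and $a_3$ points upwards. Translate the cluster by a lattice vector, so that its top layer of cells has index $-1$ and is centered at the origin up to a bounded distance.

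The clusters then form a sample with a single parallelepiped, with $L$ proportional to $l$. This sample contains the interface between $A$ and the vacuum, with $\mu_{\rm ex}=0$. By (1.2), $\theta=p_A^z/h_A$ is the third coordinate of $p_A$. The interface is therefore polar, and part 3 of Theorem 1.2 applies. $\square$
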